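\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\CFKa}{\widehat{CFK}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\as}{\boldsymbol{\alpha}}
\newcommand{\bs}{\boldsymbol{\beta}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of Hedden's cabling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden proved that, for large $n$, the knot Floer filtration of the
$(p,pn+1)$ cable of a knot repeats that of the knot itself in a range of
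filtration levels. We give a short proof in which the cable is drawn as a
straight line on a torus. It consists of one explicit $2$-chain and one finger
move. The argument applies to every $(p,q)$ cable of a null-homologous knot in
a closed three-manifold, and it gives an explicit range.
\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{Knots} and Rasmussen \cite{Ras} showed that a
null-homologous knot $K$ in a closed oriented three-manifold $Y$, together with
a Seifert surface, filters the Heegaard Floer complex of $Y$:
\[
\cdots\subseteq\Filt_\spinc(K,m-1)\subseteq\Filt_\spinc(K,m)\subseteq\cdots
\subseteq\CFa(Y,\spinc).
\]
The successive quotients have homology $\HFKa_\spinc(K,m)$. When $Y=S^3$ we
drop the $\mathrm{Spin}^c$ structure $\spinc$. In that case the first level
which carries the generator of $\HFa(S^3)$ is the concordance invariant
$\tau(K)$ of \cite{FourBall,Ras}.

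For coprime $p$ and $q$, the cable $K_{p,q}$ is the curve on the boundary of a
tubular neighborhood of $K$ in the class $p\lambda+q\mu$, where $\lambda$ is
the Seifert longitude and $\mu$ is the meridian. Since $K_{1,q}=K$, we take
$p\ge2$. The subject of this note is the main theorem of \cite{CablingII},
which we prove in the following form.

\begin{theorem}\label{thm:filt}
Let $K\subset S^3$ be a knot of genus $g$, let $n\in\Z$, and put
$c=\frac{pn(p-1)}{2}$.
\begin{enumerate}
\item For every $j\in\Z$,
\[
H_*(\Filt(K_{p,pn+1},pj+c-1))\cong H_*(\Filt(K,j-1)).
\]
\item If $n\ge0$ and $j+n>g$, then for $i=2,\ldots,p-1$,
\[
H_*(\Filt(K_{p,pn+1},pj+c-i))\cong H_*(\Filt(K_{p,pn+1},pj+c-i-1)).
\]
\item If $n\ge 2g$, then $\tau(K_{p,pn+1})$ equals $p\tau(K)+c$ or
$p\tau(K)+c+p-1$.
\end{enumerate}
\end{theorem}

Hedden's statement \cite[Theorem 1.1]{CablingII} is that for each $M$ there is
an $N>0$ such that these conclusions hold when $n>N$ and $j>M$. Thus
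$N=\max(1,2g,g-M)$ will do. Because the first part needs no hypothesis on the
twisting, our proof also gives the following inequality, without the crossing
changes or cobordisms by which Hedden \cite{CablingII} obtained it for
$q=pn+1$ and Van Cott \cite{VanCott} for all $q$.

\begin{theorem}\label{thm:tau}
For every knot $K\subset S^3$ and every $q$ coprime to $p$,
\[
p\tau(K)+\frac{(p-1)(q-1)}{2}\ \le\ \tau(K_{p,q})\ \le\
p\tau(K)+\frac{(p-1)(q+1)}{2}.
\]
\end{theorem}

Both results are cases of Theorem \ref{thm:filtY} below. That theorem allows
any three-manifold and either sign of $q$, and it contains the general version
of Hedden's theorem \cite[Theorem 2.2]{CablingII}.

\subsection{Comparison with Earlier Proofs}
The idea of putting $K$ and its cable on one Heegaard diagram, so that they
give two filtrations $A$ and $A'$ of one complex, is Hedden's
\cite{Cabling,CablingII}. He winds a meridian around an $n$-framed longitude,
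tabulates the gradings of a family of generators in the winding region, and
shows that for large $n$ all other generators lie low in the filtration. This
takes a sequence of lemmas from \cite{Cabling} and a normalization from
\cite{OSThurston}.

The closest later work uses the same wound diagram. For $(p,pn+1)$ cables in
$S^3$, Chen \cite[Proposition 3.2]{Chen} went through the remaining types of
generators and, quoting Hedden's normalization, showed that $A'-pA-c$ always
lies between $0$ and $p-1$. This already implies part (1) of Theorem
\ref{thm:filt}. Hedden and Raoux \cite{HR} normalized the gradings in that
diagram with the formula of Hedden and Levine \cite{HL}, which we use too, and
extended the bounds on $\tau$ to braided satellites in general
three-manifolds. There is also a route through bordered Floer homology. By it
Hom \cite{Hom} determined $\tau(K_{p,q})$ exactly, and Hanselman and Watson
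\cite{HW} described cabling as an operation on immersed curves, from which
Theorem \ref{thm:filt} can be read off. Their operation slides punctures along
lines of slope $q/p$, and it suggested the picture used here.

We leave the meridian straight and draw the cable as a line of slope $q/p$.
Two short arguments then suffice. First, the periodic domains of the two knots
differ by the function $\fl{pt-qs}-p\fl{t}+q\fl{s}$ on the torus. This gives
Chen's formula for all $q$ and $Y$, with its constant and with no cases (Lemma
\ref{lem:grading}). Second, a finger move shows that the groups which must
vanish in part (2) reappear $q$ levels higher (Lemma \ref{lem:shift}), where
the genus bound kills them. This replaces the analysis of the winding region.
We never need to know what the $\alpha$ curves look like, and we quote no
result about the Floer homology of cables.

\section{Proof of Theorems}

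\subsection{Notational Background}
Coefficients are in $\Z/2\Z$. Let $(\Sigma,\as,\bs)$ be a Heegaard diagram for
$Y$, with $\Sigma$ oriented as the boundary of the $\alpha$ handlebody. Suppose
that an oriented simple closed curve $\ell\subset\Sigma$ is the union of an arc
from $z$ to $w$ that misses $\as$ and an arc from $w$ to $z$ that misses $\bs$.
Then $(\Sigma,\as,\bs,w,z)$ is a doubly pointed diagram for the knot
$\ell\subset Y$. A \emph{periodic domain} is a $2$-chain on $\Sigma$ whose
boundary is a combination of $\alpha$ and $\beta$ curves. The diagram is
\emph{admissible} if every nonzero periodic domain with $n_w=0$ has
multiplicities of both signs. This can always be arranged by an isotopy of
$\as$ \cite[Section 5]{HolDisk}.

The differential of $\CFa(Y,\spinc)$ counts holomorphic disks with $n_w=0$, and
$\Filt_\spinc(\ell,m)$ is spanned by the generators with Alexander grading
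$A\le m$. The associated graded complex $\CFKa$ counts disks with $n_w=n_z=0$.
For nonzero $\eta\in\HFa(Y,\spinc)$, let $\tau_\eta(\ell)$ be the least $m$ for
which $\eta$ is in the image of $H_*(\Filt_\spinc(\ell,m))$ \cite{Contact}.
The long exact sequence of a pair gives
\begin{equation}\label{eq:nonzero}
\HFKa_\spinc(\ell,\tau_\eta(\ell))\ne0.
\end{equation}

Beyond the construction of the theory we use two general facts. Let $F$ be a
Seifert surface for $\ell$.

\medskip
\noindent\textbf{The Alexander grading formula} \cite[Proposition 1.3]{HL}.
Let $P$ be a \emph{relative periodic domain} for $F$. This is a $2$-chain on
$\Sigma$ whose boundary is $\ell$ plus a combination of $\alpha$ and $\beta$
curves, and which represents $[F]\in H_2(Y,\ell)$ once those curves are capped
off. Then
\begin{equation}\label{eq:HL}
A(\x)=\tfrac12e(P)+n_\x(P)-\tfrac12\big(n_w(P)+n_z(P)\big).
\end{equation}
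Here the multiplicity at a point on a curve is the average of the adjacent
multiplicities, $n_\x$ is the sum of the multiplicities at the coordinates of
$\x$, and $e$ is the Euler measure. We have oriented $\ell$ so that
\eqref{eq:HL} agrees with the rule $A(\x)-A(\y)=n_z(\phi)-n_w(\phi)$ for
$\phi\in\pi_2(\x,\y)$. Recall that $e$ is additive. If the boundary of a chain
is a combination of smooth closed curves, then by Gauss--Bonnet $2\pi e$ is the
total curvature of the chain plus the total geodesic curvature of its boundary,
in any metric.

\medskip
\noindent\textbf{The adjunction inequality} \cite[Theorem 5.1]{Knots}.
For every $\spinc$,
\begin{equation}\label{eq:adj}
\HFKa_\spinc(\ell,m)=0\quad\text{if } |m|>g(F).
\end{equation}
(When $F$ is a disk, this is seen from a diagram with $w$ and $z$ in one
region.)

\subsection{Proof of Theorem \ref{thm:filt}}
Fix a knot $K\subset Y$ with a Seifert surface $F$ of genus $g$. We filter
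$K_{p,q}$ using its standard Seifert surface $F'$, which is built from $p$
copies of $F$, $|q|$ meridian disks, and $p|q|$ bands. Set
\[
c=\frac{(p-1)(q-1)}{2},\qquad g'=g(F')=pg+\frac{(p-1)(|q|-1)}{2}.
\]

\begin{theorem}\label{thm:filtY}
Let $\spinc$ be a $\mathrm{Spin}^c$ structure on $Y$.
\begin{enumerate}
\item There is a pointed Heegaard diagram carrying both knots in which
\[
\Filt_\spinc(K_{p,q},pj+c-1)=\Filt_\spinc(K,j-1)\quad\text{for all }j\in\Z,
\]
as subcomplexes of $\CFa(Y,\spinc)$.
\item If $1\le r\le p-2$ and $|q|\ge p\,(g-j\operatorname{sgn}q)$, then
\[
\HFKa_\spinc(K_{p,q},pj+c+r)=0.
\]
\item For every nonzero $\eta\in\HFa(Y,\spinc)$,
\[
0\le\tau_\eta(K_{p,q})-p\tau_\eta(K)-c\le p-1.
\]
If $|q|\ge2pg$, one of these two inequalities is an equality.
\end{enumerate}
\end{theorem}

We begin with the diagram, which is shown in Figure \ref{fig:torus}. Identify
the boundary of the exterior of $K$ with the flat torus $T=\R^2/\Z^2$, with
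coordinates $(s,t)$, so that $\lambda$ is the $s$-axis and $\mu$ is the
$t$-axis. The standard orientation of $T$ is then its orientation as the
boundary of the exterior. The cable is the line
\[
\gamma(\theta)=(\theta,q\theta/p),\qquad\theta\in\R/p\Z.
\]
It crosses $\mu$ from left to right at each of the $p$ points $(0,k/p)$.

Take a Heegaard splitting of the exterior. Its surface $\Sigma$, of genus $h$
say, is obtained from $T$ by attaching $h-1$ tubes inside a small disk $D$,
which we place away from $\lambda\cup\mu\cup\gamma$. Let
$\beta_1,\ldots,\beta_{h-1}$ be the belt circles of the tubes, let
$\beta_h=\mu$, and let $\as$ be attaching curves for the handlebody on the
other side of $\Sigma$. This is a diagram for $Y$. Since $\mu$ has infinite
order in the first homology of the exterior, it does not occur in the boundary
of any periodic domain.

Isotope $\as$ so that it misses a small disk $O$ about the origin, and so that
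the diagram is admissible for basepoints in $O$. For small $\epsilon>0$ put
\[
w_0=(\epsilon,0),\qquad z=(-\epsilon,0),\qquad
w=\gamma(\epsilon),\qquad z'=\gamma(1-\epsilon).
\]
The first three points lie in $O$. The last two cut $\gamma$ into arcs
\[
a=\gamma([1-\epsilon,p+\epsilon]),\qquad b=\gamma([\epsilon,1-\epsilon]).
\]
The arc $b$ misses $\bs$. Slide the points of $\as\cap a$ backward along
$\gamma$ past $z'$, dragging $\as$ along, so that $a$ misses $\as$. This is an
ambient isotopy fixing $O$ and the tubes, so it preserves admissibility.

Now $(w,z')$ presents $\gamma=K_{p,q}$, and $(w_0,z)$ presents $\lambda$, which
is isotopic to $K$. The points $w_0$ and $w$ lie in the same region of the
diagram, so the two knots filter the same complex. Write $A$ for the Alexander
grading of $K$ and $A'$ for that of $K_{p,q}$. Each generator $\x$ has one
coordinate $(0,t)$ on $\mu$, with $0<t<1$ and $pt\notin\Z$. Let
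\[
r(\x)=\fl{pt}\in\{0,\ldots,p-1\}.
\]
Thus $r(\x)$ records which component of $\mu\setminus a$ contains that
coordinate.

\begin{figure}
\centering
\begin{tikzpicture}[scale=6]
\draw[gray] (0,-0.1667) rectangle (1,0.8333);
\draw[very thick,blue] (0,-0.1667)--(0,0.8333);
\draw[very thick,blue] (1,-0.1667)--(1,0.8333);
\draw[gray] (0,0)--(1,0);
\draw[thick] (0,0)--(0.12,0.08);
\draw[thick,densely dotted] (0.12,0.08)--(0.88,0.5867);
\draw[thick] (0.88,0.5867)--(1,0.6667);
\draw[thick] (0,0.6667)--(0.25,0.8333);
\draw[thick] (0.25,-0.1667)--(1,0.3333);
\draw[thick] (0,0.3333)--(0.75,0.8333);
\draw[thick] (0.75,-0.1667)--(1,0);
\draw[blue,dashed] (0,-0.045)--(0.93,0.575)
  .. controls (0.975,0.605) and (0.955,0.682) .. (0.91,0.652)--(0,0.045);
\filldraw[fill=gray!20] (0.78,0.33) circle (0.055);
\node at (0.78,0.33) {\small $D$};
\fill (0.12,0.08) circle (0.01);    \node at (0.10,0.16) {\small $w$};
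\fill (0.88,0.5867) circle (0.01);  \node at (0.85,0.67) {\small $z'$};
\fill (0.12,0) circle (0.01);       \node at (0.14,-0.05) {\small $w_0$};
\fill (0.88,0) circle (0.01);       \node at (0.88,0.045) {\small $z$};
\node at (0.36,0.62) {\small $a$};
\node at (0.46,0.40) {\small $b$};
\node at (0.64,-0.04) {\small $\lambda$};
\node[blue] at (1.05,0.5) {\small $\mu$};
\node[blue] at (0.40,0.16) {\small $\mu'$};
\node[left] at (0,0.1667) {\small $r=0$};
\node[left] at (0,0.5) {\small $r=1$};
\node[left] at (0,0.75) {\small $r=2$};
\node[left] at (0,-0.09) {\small $r=2$};
\end{tikzpicture}
\caption{The diagram for $(p,q)=(3,2)$. The cable is the union of the solid arc
$a$ and the dotted arc $b$. The $\alpha$ curves miss $a$ and are not drawn. The
dashed finger is used in Lemma \ref{lem:shift}.}
\label{fig:torus}
\end{figure}

\begin{lemma}\label{lem:grading}
Every generator satisfies $A'(\x)=pA(\x)+c+r(\x)$.
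\end{lemma}

\begin{proof}
Let $P$ be a relative periodic domain for $F$, with $\ell=\lambda$. Since
$\lambda$ bounds in the exterior, $\mu$ does not occur in $\partial P$. The
function
\[
Q(s,t)=\fl{pt-qs}-p\fl{t}+q\fl{s}
\]
is $\Z^2$-periodic and takes a constant value $d$ on $D$. Extend it by $d$ over
the tubes and regard it as a $2$-chain on $\Sigma$. Its jumps show that
$\partial Q=\gamma-p\lambda-q\mu$. Hence $P'=pP+Q$ is a relative periodic
domain for $\gamma$. It represents $[F']$, because both classes map to $p[F]$
in $H_2(Y,U_\beta)$, where $U_\beta$ is the $\beta$ handlebody, and
$H_2(U_\beta,\gamma)=0$. We compare \eqref{eq:HL} for $P'$ with $p$ times
\eqref{eq:HL} for $P$.

The chain $Q-d[\Sigma]$ lies in the flat part of $\Sigma$ and is bounded by
closed geodesics, so its Euler measure is zero. Thus $\frac12e(Q)=d(1-h)$,
which cancels the contribution to $n_\x(Q)$ of the $h-1$ coordinates on the
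tubes. On the two sides of the remaining coordinate, $Q$ has the values $r(\x)$
and $r(\x)-q$. Therefore
\begin{equation}\label{eq:gen}
\tfrac12e(Q)+n_\x(Q)=r(\x)-\tfrac q2.
\end{equation}

The only part of $\partial P$ in $O$ is $\lambda$. So $n_{w_0}(P)$ and $n_z(P)$
have a common value $m$, and on $O$ we have
\[
P=m+\tfrac12+\fl t,\qquad P'=pm+\tfrac p2+\fl{pt-qs}+q\fl s.
\]
This gives $n_w(P')=pm+\frac{p-1}2$. The only curve of $\partial P'$ that
crosses $a$ is $\mu$, and each of the $p$ crossings on the way from $z'$ to $w$
raises $P'$ by $q$. Hence
\begin{equation}\label{eq:base}
\tfrac12\big(n_w(P')+n_{z'}(P')\big)-pm=\tfrac{p-1}2-\tfrac{pq}2.
\end{equation}
Subtracting \eqref{eq:base} from \eqref{eq:gen} gives
$A'(\x)-pA(\x)=r(\x)+c$.
\end{proof}

In the next lemma $\HFKa$ denotes the sum over all $\mathrm{Spin}^c$
structures.

\begin{lemma}\label{lem:shift}
If $v\equiv c+r\pmod p$ with $1\le r\le p-2$, then $\HFKa(K_{p,q},v)$ is
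isomorphic to a direct summand of $\HFKa(K_{p,q},v+q)$.
\end{lemma}

\begin{proof}
Push a thin finger of $\mu$ from the origin along $\gamma$, over $w$, $b$ and
$z'$, and stop at $\gamma(1-\epsilon/2)$. The new curve $\mu'$ again misses $b$
and crosses $a$ exactly $p$ times, always in the same direction. Replacing
$\mu$ by $\mu'$ therefore gives a second diagram for $K_{p,q}$, with the same
basepoints $w,z'$. It has the same periodic domains, so it is admissible. The
interval
\[
I=\{0\}\times\big(\tfrac rp,\tfrac{r+1}p\big)
\]
does not end at the origin, so it is a component of both $\mu\setminus a$ and
$\mu'\setminus a$. Let $C$ be the span of the generators with a coordinate on
$I$. We claim that $C$ is a direct summand of $\CFKa$ in both diagrams, with
the same differential.

In either diagram, let $\phi$ be a Whitney disk with
$n_w(\phi)=n_{z'}(\phi)=0$. Let $m_1,\ldots,m_p$ be the multiplicities of
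$\partial\phi$ along $\beta_h$ at the points of $\beta_h\cap a$. Following $a$
from $z'$ to $w$ shows that $\sum m_k=0$. The part of $\partial\phi$ on
$\beta_h$ is an embedded arc, possibly empty, plus a multiple of $\beta_h$, so
any two of the $m_k$ differ by at most one. Hence they all vanish, and the
domain of $\phi$ is zero near $a$.

Use one generic path of almost complex structures for both diagrams, chosen to
be standard over a neighborhood of $a$. This does not affect transversality,
since no generator has a coordinate there. By positivity of intersections, a
holomorphic representative of $\phi$ misses
$a\times\mathrm{Sym}^{h-1}(\Sigma)$. So if one of its ends has a coordinate on
$I$, its whole $\beta$ boundary lies in
$\beta_1\times\cdots\times\beta_{h-1}\times I$. Such disks are the same in the
two diagrams, which proves the claim.

It remains to compare gradings. Let $E$ be the region swept out by the finger,
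so that $\partial E=\mu'-\mu$. Then $P'-qE$ is a relative periodic domain for
$F'$ in the second diagram. We have $e(E)=0$, since the total geodesic
curvature of a closed curve in a flat torus is unchanged by isotopy. Also
$n_w(E)=n_{z'}(E)=1$, while $n_\x(E)=0$ for every generator $\x$ of $C$. By
\eqref{eq:HL}, the Alexander grading on $C$ is larger by $q$ in the second
diagram than in the first. Finally, Lemma \ref{lem:grading} shows that in the
first diagram every generator with $A'=v$ belongs to $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filtY}]
(1) Since $0\le r(\x)\le p-1$, Lemma \ref{lem:grading} shows that
$A'(\x)\le pj+c-1$ if and only if $A(\x)\le j-1$.

(2) Let $v=pj+c+r$. If $q>0$, the hypothesis gives
\[
v+q\ge pg+c+r>pg+c=g'.
\]
If $q<0$, it gives
\[
v+q\le-pg+c+r<-pg+c+p-1=-g'.
\]
In either case $\HFKa(K_{p,q},v+q)=0$ by \eqref{eq:adj}, and Lemma
\ref{lem:shift} applies.

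(3) Let $j=\tau_\eta(K)$. By (1), the class $\eta$ is carried by level
$pj+c+p-1$ of the cable's filtration and not by level $pj+c-1$. So
$\tau_\eta(K_{p,q})=pj+c+r$ with $0\le r\le p-1$. By \eqref{eq:nonzero} and
\eqref{eq:adj} we have $|j|\le g$. If $|q|\ge2pg$, then (2) and
\eqref{eq:nonzero} exclude $1\le r\le p-2$.
\end{proof}

To deduce Theorem \ref{thm:filt}, take $q=pn+1$, so that $c=\frac{pn(p-1)}2$.
Parts (1) and (3) are immediate. For part (2), write
\[
pj+c-i=p(j-1)+c+r,\qquad r=p-i\in\{1,\ldots,p-2\}.
\]
If $n\ge0$ and $j+n>g$, then $q>0$ and $q\ge p\,(g-(j-1))$. So
$\HFKa_\spinc(K_{p,q},pj+c-i)=0$, and the inclusion of level $pj+c-i-1$ into
level $pj+c-i$ is an isomorphism on homology. The deduction is the same for any
$Y$, $\spinc$ and $\eta$. \qed

\begin{remark}
The condition $j+n>g$ cannot be weakened in general. The torus knot $T_{3,7}$
has $g=0$, $n=2$ and $c=6$. Its Alexander polynomial has a nonzero term in
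degree $-2$, so part (2) of Theorem \ref{thm:filt} fails for $j=-2$, $i=2$.

For $q<0$, Theorem \ref{thm:filtY} gives the companion result for negative
cables in \cite[Section 2.2]{CablingII}. The range of vanishing levels printed
in the arXiv version of that result corresponds to $2\le r\le p-1$. It should
be $1\le r\le p-2$, since the lowest nonzero group of a negative torus knot
lies in grading $c+p-1$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:tau}}
Apply the inequalities of Theorem \ref{thm:filtY}(3) to the generator of
$\HFa(S^3)$, and note that $c+p-1=\frac{(p-1)(q+1)}2$. Only Lemma
\ref{lem:grading} is needed here. \qed

\end{document}
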